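\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Exact Strong Coupling Limit of\\ Chern-Simons-matter Theories of Indefinite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sphere partition functions of ${\cal N}=3$ Chern-Simons quiver theories whose Cartan matrix is of indefinite type. Suppose that every node has more than twice as many flavors as colors. We prove that, for any ratios of the levels, the planar limit of the oscillatory matrix integral exists at all sufficiently large 't~Hooft couplings and has a convergent expansion in their inverses. For two nodes joined by $n\ge3$ hypermultiplets we find the limiting eigenvalue densities, Wilson loops and free energy in closed form. The Wilson loop is an infinite product over the Weyl orbit of the ranks. Assuming that Giveon-Kutasov duality holds node by node, we extend the results to generic ranks. For two nodes the limit is then finite if $N_1^2+N_2^2<nN_1N_2$, and otherwise the partition function vanishes at strong coupling.
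\end{abstract}

\section{Introduction}

Localization reduces the sphere partition function of an ${\cal N}=3$ Chern-Simons-matter theory to a matrix integral \cite{KWY}. For ABJM theory \cite{ABJM} this integral reproduces the $N^{3/2}$ free energy of M2-branes \cite{DMP}. The same scaling holds for quivers given by affine Dynkin diagrams \cite{HKPT,GAH}, many of which can also be treated as Fermi gases (see \cite{KN} for recent work).

Most quivers are of indefinite type, and much less is known about them. Eigenvalue distributions which stay bounded at infinite coupling were observed for adjoint matter in \cite{Minwalla,Suyama12}, and for more general theories in \cite{Suyama13}. The best understood quivers form the family CSM$(n)$, with gauge group ${\rm U}(N_1)_{k_1}\times{\rm U}(N_2)_{k_2}$ and $n$ bi-fundamental hypermultiplets. Suyama expressed the derivative of their planar resolvent through theta functions \cite{Suyama16}, adapting the solution of the O$(n)$ model \cite{EK}. In \cite{Suyama17}, the work closest to ours, he concluded that for $n\ge3$ the planar observables have finite strong coupling limits. That analysis concerns $N_1=N_2$ and $k_1=\pm k_2$. It rests on numerical evaluation for $n=3$ and on an expansion at large $n$, and it takes for granted that the saddle point dominates the oscillatory integral.

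In this paper we prove the finiteness and strengthen it in three ways.
\begin{enumerate}
\item We treat every quiver of indefinite type, with all nodes overbalanced and with arbitrary ratios of the levels. The planar observables are analytic at infinite coupling. They describe the actual integral at real levels, with errors controlled uniformly in the ranks (Theorem \ref{main}).
\item For CSM$(n)$ we compute the limit exactly for all $n\ge3$ and $2/n<N_1/N_2<n/2$ (Theorem \ref{exact}). For instance, the numerical value $5.77$ of the Wilson loop in \cite{Suyama17} is
\begin{equation}
\frac{2+1}{2-1}\cdot\frac{5+1}{5-1}\cdot\frac{13+1}{13-1}\cdot\frac{34+1}{34-1}\cdots=5.774\ldots, \label{fib}
\end{equation}
a product over every second Fibonacci number.
\item We determine the limit for the other generic ranks (Theorem \ref{cascade}). This part assumes that a known one-node duality may be applied inside a quiver. The first two parts do not use this assumption.
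\end{enumerate}

Several of our tools are borrowed. The convexity we use is McCann's displacement convexity \cite{McCann}. The comparison of matrix integrals by a change of variables is due to \cite{Shcherbina,BFG}, and here it is made complex. Large deviations and loop equations are used much as in \cite{BGK}. One-matrix integrals with complex potentials were analyzed in \cite{GKL} under a one-cut hypothesis. In our models the one-cut property is proved.

Section \ref{planar} constructs the saddle point and states the general result. Section \ref{curve} solves CSM$(n)$, and section \ref{ranks} treats the remaining ranks. A consequence for gravity duals is drawn in section \ref{gravity}, and open questions are collected in section \ref{discussion}. The appendices contain the estimates behind Theorem \ref{main}.

\section{Planar results on quiver-type theories}\label{planar}

\subsection{The matrix model}

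Consider a connected quiver with gauge group $\prod_a{\rm U}(N_a)_{k_a}$ and $n_{ab}=n_{ba}$ bi-fundamental hypermultiplets, where $n_{aa}=0$. The integer levels $k_a$ are not all zero. The Cartan matrix is $A_{ab}=2\delta_{ab}-n_{ab}$. We put
\begin{equation}
N=\sum_aN_a,\qquad \nu_a=\frac{N_a}{N},\qquad \kappa_a=\frac{k_a}{N},\qquad K=\sum_ak_aN_a .
\end{equation}
The 't~Hooft couplings are $\nu_a/\kappa_a$, so strong coupling means $\kappa\to0$. Until section \ref{ranks}, $\nu$ lies in a fixed compact subset of the cone
\begin{equation}
\cC=\{\nu\ :\ \nu_a>0,\ (A\nu)_a<0\ \text{ for all }a\}.
\end{equation}
This says that every node is overbalanced in the sense of \cite{GW}. The cone is non-empty exactly when $A$ is of indefinite type, and its integer points are imaginary roots \cite[Theorems 4.3 and 5.4]{Kac}. Below, $c$ and $C$ are positive constants independent of $N$ and $k$.

Write $\sh x=2\sinh\frac x2$ and $\ch x=2\cosh\frac x2$. The partition function is \cite{KWY}
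\begin{align}
Z&=\frac1{\prod_aN_a!}\int\frac{d^Nx}{(2\pi)^N}\exp\Big[-H_0(x)+\frac i{4\pi}\sum_{a,i}k_ax_{ai}^2\Big],\label{Z}\\
H_0&=-\sum_a\sum_{i\ne j}\log|\sh(x_{ai}-x_{aj})|+\sum_{a<b}n_{ab}\sum_{i,j}\log\ch(x_{ai}-x_{bj}).
\end{align}
Since $H_0$ is invariant under a common translation, we integrate over that mode last. Let
\begin{equation}
H=H_0+\Big(\sum_{a,i}x_{ai}\Big)^2,\qquad Z_0=\frac1{\prod_aN_a!}\int\frac{d^Nx}{(2\pi)^N}e^{-H},
\end{equation}
and let $\E$ be the normalized average with weight $e^{-H}$. Insert $1=N\pi^{-1/2}\int d\xi\,e^{-(\sum x-N\xi)^2}$ into (\ref{Z}) and shift $x\to x+\xi$. This gives the precise definition
\begin{equation}
Z=\frac{NZ_0}{\sqrt\pi}\int d\xi\,e^{iK\xi^2/4\pi}\cZ(\kappa,2\xi\kappa),\quad
\cZ(\kappa,\zeta)=\E\exp\Big[\frac{iN}{4\pi}\sum_{a,i}(\kappa_ax_{ai}^2+\zeta_ax_{ai})\Big].\label{Zdef}
\end{equation}
The BPS Wilson loop $W_{a,p}$ with winding number $p$ is the insertion of $N_a^{-1}\sum_ie^{p(x_{ai}+\xi)}$.

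\subsection{Infinite 't~Hooft coupling}\label{infinite}

At $\kappa=0$ the planar action is the following functional of positive measures $\mu_a$ with masses $\nu_a$ and finite first moments:
\begin{equation}
\cE[\mu]=-\sum_a\iint\log|\sh(x-y)|\,d\mu_ad\mu_a+\sum_{a<b}n_{ab}\iint\log\ch(x-y)\,d\mu_ad\mu_b .
\end{equation}
We show that it has a unique minimum up to translation, with one cut for each node.

\paragraph{Existence.}
Extract $\frac12|x-y|$ from each logarithm. With $P_\pm(x)=\pm\log(1\pm e^{-|x|})>0$ and $u_a(t)=\mu_a((t,\infty))/\nu_a$, one obtains
\begin{equation}
\cE=\int\Phi(u(t))\,dt+\sum_a\iint P_-(x-y)\,d\mu_ad\mu_a+\sum_{a<b}n_{ab}\iint P_+(x-y)\,d\mu_ad\mu_b,\label{split}
\end{equation}
where
\begin{align}
2\Phi(u)&=-\sum_{a,b}A_{ab}\nu_a\nu_bu_a(1-u_b)\nonumber\\
&=\sum_a\nu_a(-A\nu)_a\,u_a(1-u_a)+\sum_{a<b}n_{ab}\nu_a\nu_b(u_a-u_b)^2 .
\end{align}
This rearrangement is familiar from Kac's work on quivers \cite{Kac80}. On the unit cube, $\Phi$ vanishes only at $u=(0,\ldots,0)$ and $u=(1,\ldots,1)$, and it grows linearly away from these corners. Hence $\Phi\ge c\,\bar u(1-\bar u)$ with $\bar u=\sum_a\nu_au_a$. Now $2\int\bar u(1-\bar u)dt$ is the mean distance between two eigenvalues. Denoting the center of mass by $\bar x$, we get
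\begin{equation}
\cE[\mu]\ge c\sum_a\int|x-\bar x|\,d\mu_a,\qquad H_0(x)\ge cN\sum_{a,i}|x_{ai}-\bar x| .\label{coercive}
\end{equation}
The second inequality follows by applying the same argument to sums of point masses, and it shows that $Z_0$ converges. By the first, a centered minimizing sequence is tight. Each term of (\ref{split}) is lower semicontinuous, so a minimum exists.

\paragraph{Uniqueness.}
Describe $\mu_a$ by the inverse of its distribution function. In these variables $\cE$ is convex, because $-\log\sh$ is convex on $(0,\infty)$ and $\log\ch$ is strictly convex. As the quiver is connected, two minima differ by a common translation. From now on $\mu$ denotes the minimum with $\bar x=0$. By uniqueness each $\mu_a$ is even.

\paragraph{One cut.}
The effective potential
\begin{equation}
U_a(x)=-2\int\log|\sh(x-y)|\,d\mu_a(y)+\sum_bn_{ab}\int\log\ch(x-y)\,d\mu_b(y)
\end{equation}
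equals a constant $\ell_a$ on the support of $\mu_a$ and is at least $\ell_a$ elsewhere. So $\mu_a$ is the equilibrium measure of a Hermitian one-matrix model with the potential $V_a=U_a+2\int\log|x-y|\,d\mu_a(y)$, which is real analytic and grows linearly. For real analytic potentials growing faster than $\log|x|$, the support is a finite union of compact intervals and the density is continuous \cite{DKM}. Moreover, the continuation of $U_a'$ off the support satisfies
\begin{equation}
U_a'(z)^2=V_a'(z)^2-4\int\frac{V_a'(z)-V_a'(y)}{z-y}\,d\mu_a(y),\label{DKM}
\end{equation}
whose right-hand side is holomorphic near the real axis. Off the support we also have
\begin{equation}
U_a''(z)=\int\frac{2\,d\mu_a(y)}{\sh^2(z-y)}+\sum_bn_{ab}\int\frac{d\mu_b(y)}{\ch^2(z-y)},\label{Upp}
\end{equation}
which is positive for real $z$. In a gap this would force $U_a<\ell_a$. The support is therefore one interval $[-L_a,L_a]$, outside which $U_a>\ell_a$, and
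\begin{equation}
U_a'(z)=M_a(z)\sqrt{z^2-L_a^2},\qquad d\mu_a=\frac{M_a(x)}{2\pi}\sqrt{L_a^2-x^2}\,dx
\end{equation}
with $M_a$ holomorphic near the interval.

The function $M_a$ is strictly positive on $[-L_a,L_a]$. A zero at an endpoint would make $U_a''$ tend to zero there from outside, contrary to (\ref{Upp}). An interior zero $x_0$ would be at least double, so $U_a''(x_0+i0)=0$. But then dominated convergence applies to (\ref{Upp}) and gives a positive limit.

Tightness and uniqueness show that $\mu$ is continuous in $\nu$. By (\ref{DKM}), so are $L_a$ and $M_a$. This makes the constants below uniform on compact subsets of $\cC$.

\subsection{Large 't~Hooft coupling expansion}

For $\kappa\ne0$ the eigenvalues are complex. We look for their distribution as the image of $\mu_a$ under a map $T_a(x)=x+\psi_a(x)$.

Let $D_a(t)$ be the interior of the ellipse $\{L_a\cosh(t+i\chi):\chi\in\mathbb R\}$. Fix $\rho>0$ so small that, on the closure of $D_a(10\rho)$, we have $|{\rm Im}\,z|<1$ and $M_a$ is holomorphic and non-zero. Let $\cH(t)$ be the Banach space of tuples $\psi=(\psi_a)$ of bounded holomorphic functions on $D_a(t)$. Define
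\begin{align}
G_{ab}(x,y)={}&-2\delta_{ab}\log\frac{\sh(T_a(x)-T_a(y))}{\sh(x-y)}+n_{ab}\log\frac{\ch(T_a(x)-T_b(y))}{\ch(x-y)}\nonumber\\
&+2\big(T_a(x)T_b(y)-xy\big),\label{G}\\
R_a(x)={}&\sum_b\int G_{ab}(x,y)\,d\mu_b(y)-\frac i{4\pi}\big(\kappa_aT_a(x)^2+\zeta_aT_a(x)\big).
\end{align}
We require each $R_a$ to be constant on $D_a(10\rho)$.

The point $y$ stays in a compact part of the ellipse, so the divided differences of $\psi$ are bounded by $C\|\psi\|$. Hence $(\psi,\kappa,\zeta)\mapsto R$ is a holomorphic map near the origin, with $\psi$ and $R$ in $\cH(10\rho)$. Its derivative in $\psi$ at the origin is
\begin{align}
(\Xi\psi)_a(x)={}&-\int(\psi_a(x)-\psi_a(y))\coth\frac{x-y}2\,d\mu_a(y)+2x\sum_b\int\psi_b\,d\mu_b\nonumber\\
&+\sum_b\frac{n_{ab}}2\int(\psi_a(x)-\psi_b(y))\tanh\frac{x-y}2\,d\mu_b(y).\label{Xi}
\end{align}
Appendix \ref{inverse} shows that, for $0<t\le10\rho$, $\Xi$ is an isomorphism from $\cH(t)$ onto $\cH(t)$ modulo constant tuples. The implicit function theorem then gives a unique small solution $\psi$, holomorphic in $(\kappa,\zeta)$.

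For $\zeta=0$, uniqueness makes $T_a$ odd. Since $U_a$ is constant on the support, the equation $R_a'=0$ there reads
\begin{equation}
\frac{\kappa_aT_a(x)}{2\pi i}={\rm P}\!\!\int\coth\frac{T_a(x)-T_a(y)}2\,d\mu_a(y)-\sum_b\frac{n_{ab}}2\int\tanh\frac{T_a(x)-T_b(y)}2\,d\mu_b(y).
\end{equation}
This is the planar saddle point equation of (\ref{Z}). The action and the planar Wilson loops are
\begin{align}
F(\kappa,\zeta)&=\cE[\mu]+\frac12\sum_{a,b}\iint G_{ab}\,d\mu_ad\mu_b-\frac i{4\pi}\sum_a\int(\kappa_aT_a^2+\zeta_aT_a)\,d\mu_a,\\
\omega_{a,p}(\kappa)&=\frac1{\nu_a}\int e^{pT_a}\,d\mu_a\Big|_{\zeta=0}.
\end{align}
They are holomorphic near the origin, so their strong coupling expansions converge. Their values at $\kappa=0$ do not depend on the ratios of the levels.

Since $F$ is stationary in $T$, its first derivatives are
\begin{equation}
\frac{\partial F}{\partial\kappa_a}=-\frac i{4\pi}\int T_a^2\,d\mu_a,\qquad
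\frac{\partial F}{\partial\zeta_a}=-\frac i{4\pi}\int T_a\,d\mu_a .\label{dF}
\end{equation}
By reflection symmetry $F$ is even in $\zeta$. Appendix \ref{inverse} shows that $\partial_{\zeta_a}\partial_{\zeta_b}F(0,0)$ is real and positive definite. Thus, for small $\kappa$, the coefficient
\begin{equation}
\gamma=-\frac{iK}{4\pi}+2\sum_{a,b}k_ak_b\,\partial_{\zeta_a}\partial_{\zeta_b}F(\kappa,0)\label{gamma}
\end{equation}
has positive real part, and $|\gamma|$ is comparable to $|K|+|k|^2$.

\subsection{The integral at real levels}

A complex saddle point need not dominate an oscillatory integral. The one just constructed does.

\begin{theorem}\label{main}
Let $\nu$ range over a compact subset of $\cC$. There is an $\varepsilon_0>0$ such that, for all integer ranks and levels with $0<|\kappa|\le\varepsilon_0$, the integral (\ref{Zdef}) converges and is non-zero. Uniformly in these data, and for each fixed $p$,
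\begin{align}
Z&=\frac{NZ_0}{\sqrt\gamma}\,e^{-N^2(F(\kappa,0)-F(0,0))}\big(1+O(|\kappa|)\big),\label{mainZ}\\
\langle W_{a,p}\rangle&=e^{p^2/4\gamma}\,\omega_{a,p}(\kappa)+O(N^{-1}).\label{mainW}
\end{align}
Moreover $\log Z_0=-N^2F(0,0)+o(N^2)$, and $F(0,0)=\cE[\mu]>0$.
\end{theorem}

The proof is in Appendices \ref{zero} and \ref{proof}. In the 't~Hooft limit $|k|\to\infty$, so $e^{p^2/4\gamma}\to1$. The theorem includes the case $K=0$, and in particular $N_1=N_2$, $k_1=-k_2$. It also includes the limit $N\to\infty$ at fixed levels.

\section{Spectral curves of the theories in CSM$(n)$}\label{curve}

\subsection{Exact solution}

Take two nodes with $n_{12}=n\ge3$. The cone $\cC$ is $2/n<N_1/N_2<n/2$. Extend the ranks to a sequence by
\begin{equation}
N_{j+1}+N_{j-1}=nN_j\qquad(j\in\mathbb Z).\label{rec}
\end{equation}
Its adjacent pairs form the Weyl orbit of $(N_1,N_2)$. Define positive numbers $\theta,Q,s_1,s_2$ by
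\begin{equation}
n=2\cosh\theta,\qquad Q^2=nN_1N_2-N_1^2-N_2^2,\qquad Q\sinh s_a=\frac n2N_{3-a}-N_a,\label{params}
\end{equation}
and put
\begin{equation}
x_a(\phi)=\sum_{m\in\mathbb Z}\log\frac{\cosh(s_a+2m\theta)+\cosh\phi}{\cosh(s_a+2m\theta)-\cosh\phi}.\label{xphi}
\end{equation}

\begin{theorem}\label{exact}
For $2/n<N_1/N_2<n/2$, the densities, Wilson loops and free energy at infinite 't~Hooft coupling are
\begin{align}
N\frac{d\mu_a}{dx}&=\frac Q{2\pi}\sin\chi\quad\text{at}\quad x=x_a(i\chi),\quad 0\le\chi\le\pi,\label{density}\\
\omega_{a,1}(0)&=\prod_{m\ne0}\frac{N_{a+2m}+N_a}{N_{a+2m}-N_a},\label{Wilson}\\
N^2F(0,0)&=\frac Q2\sum_{a=1}^2N_a\int_0^{s_a}x_a(\phi)\cosh\phi\,d\phi.\label{free}
\end{align}
\end{theorem}

To prove this, we use the resolvents of \cite{Suyama16}, normalized as
\begin{equation}
v_1(z)=N\int\frac{z+e^y}{z-e^y}\,d\mu_1(y),\qquad v_2(z)=N\int\frac{z-e^y}{z+e^y}\,d\mu_2(y).
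\end{equation}
By subsection \ref{infinite} they are bounded, with cuts $I_1=[e^{-L_1},e^{L_1}]$ and $I_2=[-e^{L_2},-e^{-L_2}]$ respectively. Their boundary values obey
\begin{equation}
v_1^++v_1^-=nv_2\ \text{ on }I_1,\qquad v_2^++v_2^-=nv_1\ \text{ on }I_2.\label{RH}
\end{equation}

Map the upper half plane conformally onto a rectangle $0<{\rm Re}\,\phi<\theta'$, $0<{\rm Im}\,\phi<\pi$. The points $e^{L_1},-e^{L_2},-e^{-L_2},e^{-L_1}$ go to the corners $0,\theta',\theta'+i\pi,i\pi$. By reflection, the sphere with two cuts becomes a cylinder with $\phi\sim\phi+2\pi i$. Since $v_2$ has no jump across $I_1$ and $v_1$ has none across $I_2$, their Fourier series have the form
\begin{equation}
v_1=\sum_{l\ge0}\alpha_l\cosh l(\theta'-\phi),\qquad v_2=\sum_{l\ge0}\beta_l\cosh l\phi .
\end{equation}
The equations (\ref{RH}) become $2\alpha_l\cosh l\theta'=n\beta_l$ and $2\beta_l\cosh l\theta'=n\alpha_l$. So only one mode is present, and it has $l\theta'=\theta$ and $\alpha_l=\beta_l=:\Lambda$. The density at $\phi=i\chi$ is proportional to $\sin l\chi$. Its positivity for $0<\chi<\pi$ forces $l=1$, and
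\begin{equation}
v_1=\Lambda\cosh(\theta-\phi),\qquad v_2=\Lambda\cosh\phi .\label{vsol}
\end{equation}

The point $z=\infty$ corresponds to some $\phi=s\in(0,\theta)$. The conditions $v_a(\infty)=N_a$ give $\Lambda\sinh\theta=Q$ and $s=s_1=\theta-s_2$. The conditions $v_a(0)=-N_a$ place $z=0$ at $\phi=s+i\pi$.

By repeated reflection, $z(\phi)$ is an even elliptic function with periods $2\theta$ and $2\pi i$. It has simple poles at $\pm s$ and simple zeros at $\pm s+i\pi$, and it satisfies $z(0)>0$ and $z(0)z(i\pi)=1$. These properties determine it, and they are shared by
\begin{equation}
z=e^{x_1(\phi)}=\prod_{m\in\mathbb Z}\coth\frac{s+2m\theta+\phi}2\,\coth\frac{s+2m\theta-\phi}2 .
\end{equation}
The discontinuity of $v_1$ now gives (\ref{density}) for $a=1$. Exchanging the nodes gives $-z=e^{x_2(\theta-\phi)}$ and the case $a=2$.

\subsection{Wilson loops}

For every integer $j$ put $v_j=\Lambda\cosh(\phi+(j-2)\theta)$. These functions extend (\ref{vsol}), obey the recursion (\ref{rec}), and equal $N_j$ at $z=\infty$. The two expressions for $z$, together with the period $2\theta$, give the spectral curve in the form
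\begin{equation}
(-1)^jz=\prod_{m\in\mathbb Z}\frac{N_{j+2m}+v_j}{N_{j+2m}-v_j}\qquad(j\in\mathbb Z).
\end{equation}
As $z\to\infty$ only the factor $m=0$ diverges. Therefore
\begin{equation}
v_j=N_j-(-1)^j\frac{2w_j}z+O(z^{-2}),\qquad w_j=N_j\prod_{m\ne0}\frac{N_{j+2m}+N_j}{N_{j+2m}-N_j}.
\end{equation}
For $j=1,2$, the definition of the resolvents identifies $w_j$ with $N_j\omega_{j,1}(0)$. This proves (\ref{Wilson}). The recursion for $v_j$ also yields an identity needed later:
\begin{equation}
w_{j+1}+w_{j-1}=-nw_j .\label{wrec}
\end{equation}

\subsection{Free energy}

Since $\cE$ is quadratic in $\mu$, we have $\cE[\mu]=\frac12\sum_a\nu_a\ell_a$. For $x=x_1(\phi)>L_1$,
\begin{equation}
NU_1'(x)=\frac n2v_2-v_1=Q\sinh\phi .
\end{equation}
Integrating by parts from the endpoint $\phi=0$ gives
\begin{equation}
N\ell_1=NU_1(x)-Qx\sinh\phi+Q\int_0^\phi x_1(\phi')\cosh\phi'\,d\phi' .
\end{equation}
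The measures are even, so $NU_1(x)=Qx\sinh s_1+o(1)$ as $x\to\infty$. Also $s_1-\phi=O(e^{-x})$. The first two terms therefore cancel in this limit. The same holds for $\ell_2$, which proves (\ref{free}) and completes the proof of Theorem \ref{exact}.

The integral in (\ref{free}) can be done term by term. With $s=s_a$ and $\sigma_m=s+2m\theta$, it equals
\begin{multline}
2s\cosh s-2\sinh s\,\log\sinh s+\sum_{m\ne0}\Big[\sinh s\,\log\frac{\cosh\sigma_m+\cosh s}{\cosh\sigma_m-\cosh s}\\
+2s\cosh\sigma_m-\sinh\sigma_m\,\log\frac{\sinh(\sigma_m+s)}{\sinh(\sigma_m-s)}\Big].\label{series}
\end{multline}

\subsection{The case $N_1=N_2$}

Here $s_1=s_2=\theta/2$. For $n=3$ the sequence $N_j/N_1$ is $\ldots,5,2,1,1,2,5,\ldots$, and (\ref{Wilson}) becomes (\ref{fib}). The endpoint $L_1=x_1(0)$ satisfies $e^{-L_1}\approx0.0119$, and the modulus of the torus is $i\theta/\pi\approx0.306\,i$. All three values agree with \cite{Suyama17}. The series (\ref{series}) gives
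\begin{equation}
N^2F(0,0)=N_1^2\,(1.769+0.504+0.188+0.072+\cdots)\approx2.578\,N_1^2 .\label{F3}
\end{equation}

For large $n$, the formulas give $\omega_{a,1}(0)=1+2/n+O(n^{-2})$ and
\begin{equation}
N^2F(0,0)=N_1^2\Big[(n-2)\log2+\log n+\frac32+o(1)\Big].
\end{equation}
Both agree with two Gaussian models with potential $nx^2/8$, to which $H_0-nN_1^2\log2$ reduces in this limit. The estimate $(1+e^{-\theta})^{-1}$ for the Wilson loop in \cite{Suyama17} holds only at leading order, since an even distribution has $\omega_{a,1}(0)>1$.

\section{General ranks}\label{ranks}

For ranks outside $\cC$ the bound (\ref{coercive}) fails. We treat these ranks with Giveon-Kutasov duality \cite{GK,KWY2}.

Let $Z_{N_c,k}(m)$ be the partition function of the ${\rm U}(N_c)_k$ theory with $k\ne0$ and $N_f$ fundamental hypermultiplets of masses $m_f$. Up to a constant phase,
\begin{equation}
Z_{N_c,k}(m)=e^{\frac{ik}{4\pi}\sum_fm_f^2}\,Z_{|k|+N_f-N_c,\,-k}(m),\label{GKid}
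\end{equation}
and the left-hand side vanishes if the dual rank is negative \cite{KWY2,WY,KuboNii}. For $|k|\ge2$, the insertion $\sum_ie^{x_i}$ corresponds to $-\sum_je^{\tilde x_j}-\sum_fe^{m_f}$, where $\tilde x_j$ are the dual eigenvalues \cite{KW}.

In this section we \emph{assume} that these identities may be applied to any node with non-zero level, the neighboring eigenvalues playing the role of the masses. This is the usual rule for duality cascades. We do not justify the exchange of non-absolutely convergent integrals that it involves. The step at node $a$ is
\begin{equation}
N_a\to|k_a|+\sum_bn_{ab}N_b-N_a,\qquad k_a\to-k_a,\qquad k_b\to k_b+n_{ab}k_a\quad(b\ne a).\label{step}
\end{equation}
As $\kappa\to0$, it acts on $\nu$ as the Weyl reflection $\nu_a\to\nu_a-(A\nu)_a$. The relation between cascades and Weyl groups is known in four dimensions \cite{Fiol}, and for affine quivers in three dimensions \cite{FMMN,MO}.

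Start from a positive rational $\nu$, and keep reflecting at a node with $(A\nu)_a>0$ as long as all entries are non-negative. The sum of the entries decreases at each step and their denominators stay bounded. So the process stops, at some vector $\nu'$. Either $\nu'\in\cC$, or $\nu'$ has a negative entry, or $\nu'$ lies on the boundary of $\cC$.

\begin{theorem}\label{cascade}
Make the assumption above. Fix the direction of $\kappa$ outside the finitely many hyperplanes on which a dualized node has level zero.
\begin{enumerate}
\item If $\nu'\in\cC$, the planar limits of $-N^{-2}\log|Z|$ and $\langle W_{a,1}\rangle$ exist for small $\kappa$. They have finite limits as $\kappa\to0$, independent of its direction. The first limit is the minimum of $\cE$ with masses $\nu'$.
\item If $\nu'$ has a negative entry, then $Z=0$ for all sufficiently small $\kappa$.
\item For CSM$(n)$ with $n\ge3$, case 2 occurs exactly when $N_1^2+N_2^2>nN_1N_2$. Otherwise case 1 occurs, unless $N_{j-1}=N_{j+1}$ for some $j$. In case 1 the product formula (\ref{Wilson}) remains valid.
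\end{enumerate}
\end{theorem}

Indeed, finitely many steps (\ref{step}) lead to the ranks $N(\nu'+O(|\kappa|))$ and to levels of order $|k|$ which are not all zero. In case 2 a rank becomes negative, so $Z=0$. In case 1, Theorem \ref{main} applies to the final theory, because it is uniform in the ranks. Each step preserves $|Z|$ and acts linearly on the quantities $N_a\langle W_{a,1}\rangle$. This proves the first two statements.

For two nodes, a reflection moves the pair of ranks one place along the sequence (\ref{rec}). The number $Q^2$ in (\ref{params}) is non-zero, since $n^2-4$ is not a square. If $Q^2<0$, then $N_j$ is proportional to $\sinh(j\theta+{\rm const})$, and the process reaches a negative entry. If $Q^2>0$, then $N_j$ is proportional to $\cosh(j\theta+{\rm const})$, and the process stops at the smallest adjacent pair. That pair lies in $\cC$ unless the smallest term has equal neighbors. Finally, the duality map of the Wilson loops is precisely the recursion (\ref{wrec}). So (\ref{Wilson}) propagates from the final pair back to the original one.

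Thus the finiteness found in \cite{Suyama17} depends on the ranks. For $n=3$ it requires
\begin{equation}
\frac{3-\sqrt5}2<\frac{N_1}{N_2}<\frac{3+\sqrt5}2 .
\end{equation}
Within this range the limiting Wilson loops have poles at the walls $N_1/N_2=\frac32,\frac73,\frac{18}7,\ldots$ and at the inverse ratios.

\section{A consequence for gravity duals}\label{gravity}

It was proposed in \cite{GVW,Billo} that a ${\rm U}(N_1)\times{\rm U}(N_1)$ theory with three bi-fundamental hypermultiplets describes M-theory on AdS$_4\times N^{0,1,0}$. Whether the theories in CSM$(3)$ can play this role was left open in \cite{Suyama17}. A planar free energy of order $N^2$ does not decide the question, since ABJM theory has one as well.

Theorem \ref{main} applies directly to the M-theory limit. For any fixed levels, not both zero, $-N_1^{-2}\log|Z|$ tends to the constant $2.578$ of (\ref{F3}). Supergravity with $N_1$ units of flux on a fixed internal manifold gives a free energy of order $N_1^{3/2}$ \cite{HKPT}. The localized partition function of CSM$(3)$ is therefore incompatible with this background. Since $\cE[\mu]>0$, the $N^{3/2}$ law fails for every quiver with $\nu\in\cC$. The proposal of \cite{GJ}, based on flavored ABJM theory, is not affected.

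\section{Discussion}\label{discussion}

For overbalanced quivers the matter fields confine the eigenvalues by themselves. The Chern-Simons terms are then a regular perturbation at strong coupling, which is why the limit is finite and independent of the levels. The Kac-Moody algebra, which organizes the sheets of the spectral curve in \cite{Suyama17}, also selects the ranks for which this happens. For two nodes, its Weyl group gives the limit explicitly.

Three questions remain open. The threshold $\varepsilon_0$ is not explicit, and we have not excluded a phase transition between weak and strong coupling. We have not treated ranks whose cascade ends on the boundary of $\cC$, where the poles of (\ref{Wilson}) suggest that Wilson loops grow with the coupling. Finally, it would be interesting to extend the product formula to general quivers with more than two nodes.

\appendix

\section{Details on the linearized equation}\label{inverse}

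Let $S_a(z)=\sqrt{z^2-L_a^2}$ and consider
\begin{align}
(\Xi^0\psi)_a(z)&=V_a'(z)\psi_a(z)-2\int\frac{\psi_a(z)-\psi_a(y)}{z-y}\,d\mu_a(y)\nonumber\\
&=M_a(z)S_a(z)\psi_a(z)+2\int\frac{\psi_a(y)\,d\mu_a(y)}{z-y}.
\end{align}
For $f$ holomorphic in $D_a(t)$, split $f/S_a$ into a part holomorphic in $D_a(t)$ and a part holomorphic off the cut which vanishes at infinity. The first part is
\begin{equation}
\Pi f(z)=\frac1\pi\int_{-L_a}^{L_a}\frac{f(z)-f(y)}{z-y}\,\frac{dy}{\sqrt{L_a^2-y^2}} .
\end{equation}
The operator $\Pi$ is bounded, and $\Pi(\Xi^0\psi)_a=M_a\psi_a$. If $\Pi f=0$, then $f$ extends to a bounded entire function and is constant. So $\Xi^0$ is an isomorphism from $\cH(t)$ onto $\cH(t)$ modulo constants, with inverse $M_a^{-1}\Pi$.

The difference $\Xi-\Xi^0$ is an integral operator over the supports with a bounded holomorphic kernel. It is compact by Montel's theorem. By the Fredholm alternative, it suffices to prove that $\Xi$ is injective. Differentiate (\ref{Xi}) on the support. The term containing $\psi_a'$ drops out because $U_a$ is constant there. Symmetrizing in $x$ and $y$, we find
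\begin{multline}
\sum_a\int\overline{\psi_a}\,(\Xi\psi)_a'\,d\mu_a=\sum_a\iint\frac{|\psi_a(x)-\psi_a(y)|^2}{\sh^2(x-y)}\,d\mu_ad\mu_a\\
+\sum_{a<b}n_{ab}\iint\frac{|\psi_a(x)-\psi_b(y)|^2}{\ch^2(x-y)}\,d\mu_ad\mu_b+2\Big|\sum_a\int\psi_a\,d\mu_a\Big|^2 .\label{hess}
\end{multline}
If $\Xi\psi$ is constant, the second term forces all $\psi_a$ to equal one constant. The third term forces that constant to vanish. This proves the invertibility.

For real $\zeta\ne0$, let $\varphi=\Xi^{-1}(\zeta_ax)_a$. At $\kappa=0$ the solution is $\psi=\frac i{4\pi}\varphi+O(\zeta^2)$. By (\ref{dF}), the quadratic part of $F(0,\zeta)$ is $\frac1{32\pi^2}\sum_a\zeta_a\int\varphi_a\,d\mu_a$. The sum equals (\ref{hess}) evaluated on $\varphi$, so it is positive.

\section{Estimates at zero levels}\label{zero}

All probabilities here refer to the weight $e^{-H}$, and $N$ is large. By symmetry we may order the eigenvalues of each node, and then $H$ is convex. Let $x^*$ be its minimum and $H^*=H(x^*)$. Put $J_a=[-L_a\cosh\rho,L_a\cosh\rho]$, and let $\Omega$ be the convex set of ordered configurations with all $x_{ai}\in J_a$.

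\subsection{Confinement}

Suppose that $H/N^2\le\cE[\mu]+o(1)$ along a sequence of configurations. By (\ref{coercive}), the empirical measures $N^{-1}\sum_i\delta_{x_{ai}}$ are tight. Apply lower semicontinuity to (\ref{split}), truncating $P_-$ to account for the missing diagonal. Along any convergent subsequence, the limit is a translate of $\mu$, $\bar x\to0$, and each term of (\ref{split}) converges to its value at the limit. In particular $\Phi(u(t))$ converges in $L^1$, by Scheff\'e's lemma. Since $\Phi\ge c\,\bar u(1-\bar u)$, the first absolute moments converge. So the limit is $\mu$ itself, and the convergence holds in the Wasserstein distance $W_1$.

Consequently $H\ge N^2(\cE[\mu]+c)$ outside any given $W_1$-neighborhood of $\mu$, and $H\ge N^2\cE[\mu]-o(N^2)$ everywhere. On the other hand, the average of $H$ over independent eigenvalues with laws $\mu_a/\nu_a$ is $N^2\cE[\mu]+O(N)$. Jensen's inequality and (\ref{coercive}) now give
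\begin{equation}
\log Z_0=-N^2\cE[\mu]+o(N^2).\label{Z0}
\end{equation}
They also show that the complement of the neighborhood has probability at most $e^{-cN^2}$, and that $x^*$ lies in the neighborhood.

Next fix all eigenvalues but one at node $a$, without ordering. The remaining one has a density proportional to $e^{-N\hat U(x)}$, where
\begin{equation}
N\hat U(x)=-2{\sum_j}'\log|\sh(x-x_{aj})|+\sum_{b,j}n_{ab}\log\ch(x-x_{bj})+x^2+2x{\sum_{b,j}}'x_{bj},
\end{equation}
and primes omit the chosen eigenvalue. Let $\eta>0$. If the fixed eigenvalues are close enough to $\mu$ in $W_1$, then
\begin{equation}
\hat U(x)\ge U_a(x)-\eta(1+|x|),\qquad \frac1{\nu_a}\int\hat U\,d\mu_a\le\ell_a+\eta .\label{Uhat}
\end{equation}
The first bound follows by truncating $-\log|\sh|$ to a Lipschitz function. The second holds because the potentials generated by $\mu_a$ are Lipschitz.

Outside $J_a$ we have $U_a-\ell_a\ge c(1+|x|)$. Bound the normalization from below by Jensen's inequality, choose $\eta$ small, and sum over the eigenvalues. The result is
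\begin{equation}
{\rm Prob}(\Omega^c)\le e^{-cN}.\label{outlier}
\end{equation}
Each coordinate of $x^*$ minimizes its $\hat U$, so (\ref{Uhat}) also gives $x^*\in\Omega$.

\subsection{Convexity}

Let $h(t)=\sqrt{1+t^2}-1$. It is convex and satisfies $h(t+t')\le2h(t)+2h(t')$. For any vector $\Delta$,
\begin{equation}
\sum_{a<b}n_{ab}\sum_{i,j}h(\Delta_{ai}-\Delta_{bj})+\Big(\sum\Delta_{ai}\Big)^2\ge cN\sum h(\Delta_{ai}).
\end{equation}
Indeed, by following paths in the quiver, the first sum controls the corresponding sum over all pairs of eigenvalues. By Jensen's inequality the latter controls $N\sum h(\Delta_{ai}-\bar\Delta)$, where $\bar\Delta$ is the mean. The second term controls $N^2h(\bar\Delta)$. The same proof works with $t^2$ in place of $h$.

At a bounded point, $\log\ch$ exceeds its tangent line by at least $c\,h$ of the displacement. Hence
\begin{equation}
H(x)-H^*\ge cN\sum h(x_{ai}-x^*_{ai}),\qquad {\rm Hess}\,H\ge cN\ \text{ on }\Omega.\label{convex}
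\end{equation}
Convexity also gives $H(x^*+(1-t)(x-x^*))-H^*\le(1-t)(H(x)-H^*)$ for $0<t<1$. Rescaling the integral about $x^*$, we obtain
\begin{equation}
\E\,e^{t(H-H^*)}\le(1-t)^{-N}.\label{dilate}
\end{equation}

\subsection{Fluctuations}

Put $\sigma_a=\sum_i\delta_{x_{ai}}-N\mu_a$, which has total mass zero, and $\sigma(f)=\sum_a\int f_a\,d\sigma_a$. On $\Omega$ define
\begin{equation}
r_a(z)=\int\frac{d\sigma_a(x)}{z-x},\quad \|r\|_t^2=\sum_a\int_0^{2\pi}|r_a(L_a\cosh(t+i\chi))|^2d\chi,\quad X=\|r\|_{7\rho}.
\end{equation}
We claim that
\begin{equation}
\E\big[e^{cX^2}1_\Omega\big]\le C,\qquad X(x^*)\le C.\label{fluct}
\end{equation}

Take $\psi\in\cH(6\rho)$ and cut it off smoothly on the real line, without changing it near $J_a$. Let
\begin{equation}
Y_\psi=\sum_{a,i}\big(\psi_a(x_{ai})\,\partial_{ai}H-\psi_a'(x_{ai})\big).
\end{equation}
The singular terms combine into divided differences, so $Y_\psi$ is a sum of $N^2$ smooth terms. Integration by parts gives
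\begin{equation}
\E|Y_\psi|^2=\E\sum_{a,i}\psi_a(x_{ai})\,\partial_{ai}\overline{Y_\psi}\le CN^2\|\psi\|^2 .
\end{equation}
On $\Omega$, we expand about the stationary point $\mu$ and find
\begin{equation}
Y_\psi=N\sigma(\Xi\psi)+\frac12\sum_{a,b}\iint\dot G_{ab}\,d\sigma_ad\sigma_b,
\end{equation}
where $\dot G$ is the part of (\ref{G}) linear in $\psi$. By Cauchy's formula the last term is at most $C\|\psi\|\,\|r\|_{5\rho}^2$.

For $z\in\partial D_a(7\rho)$, choose $\psi$ so that $\Xi\psi$ is $(z-x)^{-1}$ at node $a$ and zero at the other nodes, modulo constants. Taking the $L^2$ norm in $z$ gives
\begin{equation}
X\le Y+\frac CN\|r\|_{5\rho}^2,\qquad \E\,Y^2\le C,
\end{equation}
where $Y$ is the corresponding norm of $Y_\psi/N$. By Parseval's identity, $\log\|r\|_t$ is convex in $t$. Since $\|r\|_{2\rho}\le CN$, it follows that $\|r\|_{5\rho}\le CN^{2/5}X^{3/5}$. Therefore
\begin{equation}
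X\le Y+CX(X/N)^{1/5}.
\end{equation}

We know that $X/N\to0$ in probability. So $X\le2Y$ with probability tending to one, and the median of $X$ is bounded. At $x^*$ we have $X/N\to0$ and $\partial H=0$, which gives $Y\le C$ and $X(x^*)\le C$.

Finally we use Gaussian concentration \cite{Ledoux}. For a weight $e^{-H}$ on a convex set with ${\rm Hess}\,H\ge\lambda$, a function with Lipschitz constant $l$ deviates from its median by more than $t$ with probability at most $Ce^{-c\lambda t^2/l^2}$. On $\Omega$ we have $\lambda=cN$, and $X$ has $l=C\sqrt N$. This proves (\ref{fluct}).

\section{Dominance of the saddle point}\label{proof}

We first choose a small $\delta>0$ and then $\varepsilon_0\ll\delta^2$. Since $|\kappa|\ge1/N$, a small $\varepsilon_0$ also makes $N$ large.

\subsection{Small $\zeta$}

Let $\kappa$ and $\zeta$ be real with $|\zeta|\le\delta$, and put $\varepsilon=|\kappa|+|\zeta|$. The solution $\psi$ of $R_a={\rm const}$ is $O(\varepsilon)$. On the real line, multiply it by a smooth cutoff which equals one in $D_a(8\rho)$ and vanishes outside $D_a(9\rho)$.

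Deform the contour of each $x_{ai}$ to $T_a(\mathbb R)$. No pole is crossed. The Jacobian is supplied exactly by the diagonal terms of (\ref{G}):
\begin{equation}
H(Tx)-\sum_{a,i}\log T_a'(x_{ai})=H(x)+\frac12\sum_{a,i}\sum_{b,j}G_{ab}(x_{ai},x_{bj}).
\end{equation}
Substituting $\sum_i\delta_{x_{ai}}=N\mu_a+\sigma_a$, we obtain the identity
\begin{equation}
\cZ(\kappa,\zeta)=e^{-N^2(F(\kappa,\zeta)-F(0,0))}\,\E\,e^{-B},\qquad B=N\sigma(R)+\frac12\sum_{a,b}\iint G_{ab}\,d\sigma_ad\sigma_b .
\end{equation}
Constants do not contribute to $\sigma(R)$, so we may take $R_a=0$ in $D_a(8\rho)$.

On $\Omega$ the linear term vanishes, and Cauchy's formula gives $|B|\le C\varepsilon X^2$. This holds for complex $\zeta$ as well. By (\ref{outlier}) and (\ref{fluct}), the function $g(\zeta)=\E[e^{-B}1_\Omega]$ is holomorphic and bounded for $|\zeta|<2\delta$, and $g(0)=1+O(|\kappa|)$.

Off $\Omega$ we compare with $x^*$. Let
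\begin{equation}
\Delta=x-x^*,\qquad d=\sum\min(|\Delta_{ai}|,1),\qquad \mathcal D=N\sum h(\Delta_{ai}).
\end{equation}
The Cauchy-Schwarz inequality gives $d^2\le C\mathcal D$. Write $\sigma=\sigma^*+\tau$, where $\sigma^*$ belongs to $x^*$, and write $G_{ab}=G^0_{ab}+2x\psi_b(y)+2y\psi_a(x)$. There are three contributions to $B$.
\begin{itemize}
\item The kernel $G^0$, its first derivatives and $\partial_x\partial_yG^0$ are $O(\varepsilon)$ on $\mathbb R^2$. So its $\tau\tau$ term is at most $C\varepsilon d^2$. For each real $y$, both $G^0$ and $\partial_yG^0$ continue holomorphically in $x$ to the closure of $D_a(7\rho)$, with the same bound. Since $X(x^*)\le C$, the $\sigma^*\tau$ terms are at most $C\varepsilon d$. The $\sigma^*\sigma^*$ term is at most $C\varepsilon$, as on $\Omega$.
\item The rest of the kernel gives $2\sigma(x)\sigma(\psi)$. This is at most $C\varepsilon(1+\sum|\Delta_{ai}|)(1+d)\le C\varepsilon(1+\mathcal D)$.
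\item We have $|{\rm Re}\,R_a(x)|\le C\varepsilon(1+|x|)$, because $i\kappa_ax^2$ is imaginary. Only eigenvalues outside $D_a(8\rho)$ contribute to $\sigma(R)$, and they have $|\Delta_{ai}|\ge c$. Hence $|{\rm Re}\,N\sigma(R)|\le C\varepsilon\mathcal D$.
\end{itemize}
By (\ref{convex}), these bounds give $|{\rm Re}\,B|\le C\varepsilon(1+H-H^*)$. The Cauchy-Schwarz inequality, with (\ref{outlier}) and (\ref{dilate}), bounds the contribution of $\Omega^c$ by $Ce^{C\varepsilon N-cN}$. For small $\delta$ we conclude that
\begin{equation}
\cZ(\kappa,\zeta)=e^{-N^2(F(\kappa,\zeta)-F(0,0))}\big[g(\zeta)+O(e^{-cN})\big].\label{small}
\end{equation}

\subsection{Large $\zeta$}

For real $|\zeta|\ge\delta$, shift $x_{ai}\to x_{ai}+it\zeta_a/|\zeta|$ with a small $t>0$. The linear term in (\ref{Zdef}) yields a factor of at most $e^{-cN^2t|\zeta|}$. The factors $\sh$ are unchanged, and $|\ch(x+is)|\ge\ch x\,\cos\frac s2$. So $|e^{-H}|$ grows by at most $e^{CN^2t^2}$.

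The quadratic term contributes at most $\exp(CN|\kappa|t\sum|x_{ai}|)$. By (\ref{coercive}) we have $N\sum|x_{ai}|\le C(H-H^*+N^2)$, so (\ref{dilate}) bounds its average by $e^{CN^2|\kappa|t}$. Taking $t$ to be a small multiple of $\delta$, we get
\begin{equation}
|\cZ(\kappa,\zeta)|\le e^{-cN^2\delta|\zeta|}.\label{large}
\end{equation}
Thus the $\xi$ integral in (\ref{Zdef}) converges absolutely. Since $|F(\kappa,0)-F(0,0)|\le C\varepsilon_0\ll\delta^2$, the region $|2\xi\kappa|\ge\delta$ is smaller than the main term of (\ref{mainZ}) by a factor $e^{-cN^2}$.

\subsection{The translation mode}

In the remaining region we use (\ref{small}). The exponent is $-N^2(F(\kappa,0)-F(0,0))-S(\xi)$, where
\begin{equation}
S(\xi)=-\frac{iK\xi^2}{4\pi}+N^2\big(F(\kappa,2\xi\kappa)-F(\kappa,0)\big)=\gamma\xi^2+O(N^2|\kappa|^4|\xi|^4).
\end{equation}
For real $\xi$ we have ${\rm Re}\,S\ge c|k|^2\xi^2$. So the error in (\ref{small}) contributes $O(e^{-cN}/|k|)$, which is negligible compared with $N^{-1}|\gamma|^{-1/2}$.

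In the main term, rotate the $\xi$ segment by $\pi/8$, counterclockwise if $K\ge0$ and clockwise otherwise. By (\ref{gamma}) and the positivity shown in Appendix \ref{inverse}, ${\rm Re}\,S\ge c|k|^2|\xi|^2$ throughout the sectors swept out. The arcs therefore contribute $O(e^{-cN^2})$. On the rotated segment, ${\rm Re}\,S\ge c|\gamma||\xi|^2$.

We also have $g(2\xi\kappa)=g(0)+O(|\xi||\kappa|)$ and $|\kappa||\gamma|^{-1/2}\le C/N$. Hence
\begin{equation}
\int d\xi\,e^{-S(\xi)}g(2\xi\kappa)=\sqrt{\frac\pi\gamma}\,\big(g(0)+O(N^{-1})\big).
\end{equation}
This proves (\ref{mainZ}).

The Wilson loop is treated in the same way. On $\Omega$, the deformed insertion equals
\begin{equation}
e^{p\xi}\big[\omega_{a,p}(\kappa)+O(|\xi||\kappa|)+O(X/N)\big],
\end{equation}
and it is holomorphic in $\xi$. Off $\Omega$ it is at most $Ce^{|p\xi|}e^{C(H-H^*)/N}$, by (\ref{convex}). Such factors do not affect the exponential bounds above. The Gaussian integral now equals $\sqrt{\pi/\gamma}\,[\,g(0)e^{p^2/4\gamma}\omega_{a,p}(\kappa)+O(N^{-1})]$, which gives (\ref{mainW}). Together with (\ref{Z0}) and the positivity of (\ref{split}), this completes the proof of Theorem \ref{main}.

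\end{document}
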